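\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tp}{^{\intercal}}

\title{Equiangular subspaces via minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-dimensional subspaces of $\R^n$ is \emph{equiangular} with respect to an angle distance only if all of its pairs have a principal angle in common. When this angle is nonzero, Balla and Sudakov bounded the size of the family using the polynomial method. In this note, we obtain their theorem from a single application of the Cauchy--Binet formula. The argument also improves their bound by a factor of at least $k!/2^{k-1}$.
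\end{abstract}

\section{Introduction} \label{introduction}

Lines through the origin of $\R^n$ are said to be \emph{equiangular} if the angle between two of them does not depend on the pair chosen. The largest possible number $N(n)$ of such lines has order $n^2$. Indeed, a classical result of Gerzon (see \cite{LS73}) states that
\begin{equation} \label{Gerzon}
N(n) \leq \binom{n+1}{2},
\end{equation}
while de Caen \cite{dC00} showed that
\begin{equation} \label{deCaen}
N(q-1) \geq \frac{2}{9} q^2 \quad \text{for } q = 6 \cdot 4^t, \ t = 0, 1, 2, \ldots
\end{equation}
The reason behind \cref{Gerzon} fits in two sentences. If unit vectors $u_1, \ldots, u_m$ span lines with common angle $\alpha > 0$ and $A_j = u_j u_j\tp - (\cos\alpha)^2 I_n$, then $u_i\tp A_j u_i$ is nonzero exactly when $i = j$. Hence $A_1, \ldots, A_m$ are linearly independent symmetric $n \times n$ matrices. This form of the argument is due to Koornwinder \cite{K76}, and our aim is to show that it works for subspaces as well.

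Let $1 \leq k \leq n$ and write $\Gr(k,n)$ for the set of $k$-dimensional subspaces of $\R^n$. For $U \in \Gr(k,n)$, let $\bU$ be an $n \times k$ matrix whose columns form an orthonormal basis of $U$, so that $\bU\tp \bU = I_k$. The \emph{principal angles} between $U, V \in \Gr(k,n)$ are the numbers $0 \leq \theta_1 \leq \ldots \leq \theta_k \leq \pi/2$ for which $(\cos\theta_1)^2, \ldots, (\cos\theta_k)^2$ are the eigenvalues of $\bU\tp \bV \bV\tp \bU$.

Following Balla and Sudakov \cite{BS19}, we say that $d : \Gr(k,n)^2 \to \R$ is an \emph{angle distance} if $d(U,V)$ is always one of the principal angles between $U$ and $V$, and that it is \emph{proper} if it vanishes precisely when $U = V$. We write $N^d_\alpha(k,n)$ for the largest size of a family in $\Gr(k,n)$ in which $d(U,V) = \alpha$ for all distinct members $U, V$, and put $N^d(k,n) = \max_\alpha N^d_\alpha(k,n)$.

In \cref{angle} we give a short proof of the upper bound of \cite{BS19} on $N^d_\alpha(k,n)$, in a stronger form. We then deduce that $N^d(k,n)^{1/k} = \Theta(n^2/k^2)$ for proper angle distances, uniformly in $k$ and $n$. In \cref{other} we apply the same argument to other distances, and \cref{concluding} contains a further refinement and some open questions.

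\section{Angle distances} \label{angle}

The first bound of the kind we consider is due to Blokhuis \cite{B93}, who showed that $N^{\theta_1}_\alpha(2,n) \leq \binom{2n+3}{4}$ for $\alpha > 0$. Balla and Sudakov \cite{BS19} improved on this and treated all $k$, proving that every angle distance $d$ and every $\alpha > 0$ satisfy
\begin{equation} \label{BS}
N^d_\alpha(k,n) \leq \binom{\binom{n+1}{2} + k - 1}{k}.
\end{equation}
They start from the fact that $\det(\bU\tp \bV \bV\tp \bU - (\cos\alpha)^2 I_k) = 0$ when $d(U,V) = \alpha$. They turn this determinant into a polynomial in the entries of a symmetric matrix of variables, make it homogeneous by inserting a trace, show that the resulting polynomials are linearly independent, and count monomials of degree $k$. More recently, Wang and Ye \cite{WY25} subtracted a lower order term from \cref{BS} by studying these polynomials modulo the ideal of the Grassmannian.

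We start from the same determinant, but simply factor it as a row vector times a symmetric matrix times a column vector. This puts us back in the situation of lines, so that there are no polynomials to construct, homogenize or count. The vectors that appear are the Pl\"ucker coordinates of the subspaces. These were used for a different distance, that of Fubini--Study, in \cite{BS19} and, together with the Cauchy--Binet formula, in \cite{WY25}.

For a matrix $M$ with at least $k$ rows and $k$ columns, let $C(M)$ be the matrix of all $k \times k$ minors of $M$, with rows and columns indexed by $k$-sets in lexicographic order. Thus $C(M\tp) = C(M)\tp$, and $C(M) = \det M$ if $M$ is $k \times k$. The Cauchy--Binet formula (see \cite[Section 0.8]{HJ13}) says that $C(MM') = C(M)\,C(M')$.

\begin{theorem} \label{t_upper}
For every angle distance $d$ on $\Gr(k,n)$ and every $\alpha > 0$,
\[ N^d_\alpha(k,n) \leq \binom{\binom{n}{k} + 1}{2} \leq \frac{2^{k-1}}{k!} \binom{\binom{n+1}{2} + k - 1}{k}. \]
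In particular, since $2^{k-1} \leq k!$, the bound in \cref{BS} holds.
\end{theorem}

\begin{proof}
Let $U_1, \ldots, U_m$ be at pairwise distance $\alpha$. We may assume that $\alpha \leq \pi/2$, as otherwise $m \leq 1$. Put $\lambda = (\cos\alpha)^2 < 1$ and $A_j = \bU_j \bU_j\tp - \lambda I_n$. The matrix $\bU_i\tp A_j \bU_i = \bU_i\tp \bU_j \bU_j\tp \bU_i - \lambda I_k$ equals $(1 - \lambda) I_k$ if $i = j$, and it is singular if $i \neq j$ because $\alpha$ is then a principal angle between $U_i$ and $U_j$. So by Cauchy--Binet, the column vectors $p_i = C(\bU_i)$ satisfy
\begin{equation} \label{key}
p_i\tp \, C(A_j) \, p_i = \det(\bU_i\tp A_j \bU_i) \neq 0 \quad \text{if and only if} \quad i = j.
\end{equation}
If $\sum_j c_j C(A_j) = 0$, then multiplying by $p_i\tp$ on the left and by $p_i$ on the right gives $c_i = 0$. Thus $C(A_1), \ldots, C(A_m)$ are linearly independent symmetric $\binom{n}{k} \times \binom{n}{k}$ matrices, which proves the first inequality.

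The second inequality is arithmetic. With $D = \binom{n+1}{2}$, we have
\[ \binom{\binom{n}{k} + 1}{2} \leq \frac{1}{2} \binom{n}{k} \binom{n+1}{k} \leq \frac{n^k (n+1)^k}{2 (k!)^2} = \frac{2^{k-1}}{k!} \cdot \frac{D^k}{k!} \leq \frac{2^{k-1}}{k!} \binom{D + k - 1}{k}. \qedhere \]
\end{proof}

For $k = 2$ and $n \geq 2$, \Cref{t_upper} gives $\binom{D-n+1}{2}$, which is smaller than the bound $\binom{D}{2}$ of \cite{WY25}. For fixed $k \geq 3$, it lowers the coefficient of $n^{2k}$ in the bounds of \cite{BS19, WY25}.

Balla and Sudakov also showed that $N^d(k,n) = \Theta(n^{2k})$ when $d$ is proper and $k$ is fixed, and they asked how $N^d(k,n)$ depends on $k$. Comparing \Cref{t_upper} with their construction, which we recall in the proof below, answers this up to a factor exponential in $k$.

\begin{corollary} \label{c_order}
For all $1 \leq k \leq n$ and every proper angle distance $d$ on $\Gr(k,n)$,
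\[ \left( \frac{n^2}{72 k^2} \right)^k \leq N^d(k,n) \leq \left( \frac{e^2 n^2}{k^2} \right)^k. \]
\end{corollary}

\begin{proof}
Distinct subspaces are at positive distance, so \Cref{t_upper} gives $N^d(k,n) \leq \binom{n}{k}^2 \leq (en/k)^{2k}$.

For the lower bound, let $r = \lfloor n/k \rfloor$ and take $N(r)$ equiangular lines in $\R^r$, with common angle $\alpha$. Each $k$-tuple of these lines defines a subspace $\ell_1 \oplus \cdots \oplus \ell_k$ of $(\R^r)^k \subseteq \R^n$, and different tuples define different subspaces. Choose bases consisting of unit vectors along the lines. For two such subspaces $U \neq V$, the matrix $\bU\tp \bV$ is then diagonal, with diagonal entries among $\pm 1$ and $\pm \cos\alpha$. Each principal angle is therefore $0$ or $\alpha$, and as $d$ is proper we get $d(U,V) = \alpha$. Hence $N^d(k,n) \geq N(r)^k$.

Since $r + 1 > n/k$, it remains to check that $N(r) \geq (r+1)^2/72$. This is trivial for $r \leq 4$. For $r \geq 5$, it follows from \cref{deCaen} on choosing $q = 6 \cdot 4^t$ with $(r+1)/4 < q \leq r+1$.
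\end{proof}

\section{Other distances} \label{other}

The first bound in \Cref{t_upper} coincides with the one obtained in \cite{BS19} for the Fubini--Study distance $d_{FS} = \arccos(\cos\theta_1 \cdots \cos\theta_k)$. Both are cases of the following statement.

\begin{theorem} \label{t_general}
Let $F(y_1, \ldots, y_k)$ be a real symmetric polynomial of degree at most one in each variable, with $F(1, \ldots, 1) \neq 0$. Suppose that the principal angles between any two of $U_1, \ldots, U_m \in \Gr(k,n)$ satisfy $F((\cos\theta_1)^2, \ldots, (\cos\theta_k)^2) = 0$. Then $m \leq \binom{\binom{n}{k}+1}{2}$.
\end{theorem}

\begin{proof}
Write $F = \sum_{s=0}^k a_s e_s$, where $e_s$ is the elementary symmetric polynomial of degree $s$, and expand $C(\bU_j \bU_j\tp + x I_n) = \sum_{s=0}^k x^{k-s} B_{j,s}$ in powers of $x$. Let $p_i = C(\bU_i)$, and for given $i, j$ let $y = (y_1, \ldots, y_k)$ list the eigenvalues of $\bU_i\tp \bU_j \bU_j\tp \bU_i$. By Cauchy--Binet,
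\[ p_i\tp \, C(\bU_j \bU_j\tp + x I_n) \, p_i = (y_1 + x) \cdots (y_k + x), \]
and so $p_i\tp B_{j,s} \, p_i = e_s(y)$. The symmetric matrices $B_j = \sum_s a_s B_{j,s}$ thus satisfy $p_i\tp B_j \, p_i = F(y)$, which is nonzero exactly when $i = j$. As before, they are linearly independent.
\end{proof}

Angle distances correspond to $F = \prod_t (y_t - (\cos\alpha)^2)$, and $d_{FS}$ corresponds to $F = \prod_t y_t - (\cos\alpha)^2$. Taking $F = \prod_t (1 - y_t) - \alpha^2$ gives the same bound for families in which the product $\sin\theta_1 \cdots \sin\theta_k$ has a constant value $\alpha > 0$. The chordal distance $(\sum_t (\sin\theta_t)^2)^{1/2}$ is also covered, although in that case the bound $\binom{n+1}{2}$ of Conway, Hardin, and Sloane \cite{CHS96} is in general much better.

\section{Concluding remarks} \label{concluding}

One can gain a little more by taking account of the Pl\"ucker relations, as was suggested in \cite{BS19} and carried out in \cite{WY25} for $d_{FS}$. By Hodge's postulation formula \cite{H43}, the products of two $k \times k$ minors of an $n \times k$ matrix of variables $X$ span a space of dimension $\frac{1}{k+1} \binom{n}{k} \binom{n+1}{k}$. The functions $C(X)\tp C(A_j) \, C(X)$ lie in this space, and \cref{key} shows that they are linearly independent. Therefore, for any angle distance $d$ and $\alpha > 0$,
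\[ N^d_\alpha(k,n) \leq \frac{1}{k+1} \binom{n}{k} \binom{n+1}{k}. \]
It would be interesting to know whether the leading term $n^{2k}/(k!\,(k+1)!)$ of this bound is correct for some $k \geq 2$ and some $d$, and more generally to narrow the gap between the constants $1/72$ and $e^2$ in \Cref{c_order}.

Finally, the lower bound in \Cref{c_order} uses pairs of subspaces that intersect, so it says nothing about the smallest angle $\theta_1$. We have not been able to answer the question from \cite{BS19} of whether there are $\Omega(n^{2k})$ subspaces with a common nonzero value of $\theta_1$.

\end{document}
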